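\documentclass[twoside,12pt]{article}

\usepackage{amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\ep{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{{\bf Sally Modules and Reduction Numbers\\ in Mixed Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring, let $M$ be a Cohen--Macaulay
$R$-module of dimension $d>0$, and let $I\subset \m$ be an ideal such that the
length $\lambda(M/IM)$ is finite. Two kinds of numerical data are attached to the
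associated graded module $\mbox{\rm gr}_I(M)=\bigoplus_{j\geq 0}I^jM/I^{j+1}M$.
The first consists of the {\it Hilbert coefficients} $e_i$, defined by
\[
\lambda(M/I^jM)=e_0\binom{j+d-1}{d}-e_1\binom{j+d-2}{d-1}+\cdots+(-1)^de_d
\qquad (j\gg 0).
\]
The second consists of the reduction numbers. By a {\it minimal reduction of
$I$ on $M$} we mean an ideal $J\subset I$, generated by $d$ elements, with
$I^{r+1}M=JI^rM$ for some $r$. The least such $r$ is the {\it reduction number}
$r_J(I,M)$. When $I=\m$ we write $e_i(M)$ and $r_J(M)$.

The two kinds of data meet in the {\it Sally module}
\[
S_J(I,M)=\bigoplus_{j\geq 1}I^{j+1}M/J^jIM,
\]
introduced for $M=R$ by W.V. Vasconcelos \cite{V1}. Its multiplicity is
\[
s_0=e_1-e_0+\lambda(M/IM)=e_1-\lambda(IM/JM).
\]
If it is not zero, its last minimal generator over the Rees algebra of $J$ has
degree $r_J(I,M)-1$.

Bounds on this degree have been central to the work that grew out of J. Sally's
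conjecture \cite{S} on rings of almost minimal multiplicity. The conjecture was
proved by M.E. Rossi and G. Valla \cite{RV1} and by H. Wang \cite{W}. The first
of these proofs rests on an estimate for reduction numbers in dimension two,
and so does its extension to $\m$-primary ideals by A. Corso, C. Polini, and
M. Vaz Pinto \cite{CPV}. From the same method Rossi \cite{R} obtained, for
$M=R$ and $d\leq 2$, the inequality
\begin{equation}\label{rossi}
r_J(I,M)\ \leq\ e_1-e_0+\lambda(M/IM)+1\ =\ s_0+1 .
\end{equation}
The method was afterwards developed for filtered modules in
\cite[Chapter 4]{RV2}. Notice that (\ref{rossi}) implies the weaker inequality
$r_J(I,M)\leq e_1$.

The assertion that (\ref{rossi}) holds for $M=R$ in every dimension is known as
Rossi's conjecture. It is true if $s_0=0$ (see \cite{H,O}) or $s_0=1$ (see
\cite{GNO}); for results in dimension three see \cite{MS}. Very recently
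S. Kumashiro \cite{K} proved it for rings containing a field of characteristic
zero, or of characteristic larger than $s_0$. His argument applies equally well
to modules. If $I/J$ is cyclic, it works over a field of any characteristic
(see Proposition~\ref{field}).

It is then natural to expect that the coefficient field is only a convenience,
and that (\ref{rossi}) holds in mixed characteristic as well, at least when
$I/J$ is cyclic or the residue characteristic exceeds $s_0$. The purpose of
this paper is to show that for modules this is false, even when both conditions
hold. The failure occurs for the maximal ideal and for modules of codimension
one over a regular local ring, that is, for maximal Cohen--Macaulay modules over
a hypersurface. Our results are the following.

\medskip

\noindent{\bf Theorem~\ref{seven}}
{\it Let $p$ be a prime and let $(R,\m)$ be a regular local ring of dimension
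$d+1\geq 8$ with $p\in\m\setminus\m^2$. For every $N>2p$ there exist a
Cohen--Macaulay $R$-module $M$ of dimension $d$ and a minimal reduction $J$ of
$\m$ on $M$ such that
\[
r_J(M)\geq 4N \qquad\mbox{and}\qquad e_1(M)\leq 3N+10p .
\]
In particular, $r_J(M)-e_1(M)$ is unbounded.}

\medskip

\noindent{\bf Corollary~\ref{dichotomy}}
{\it Let $(R,\m)$ be an unramified regular local ring of dimension at least $8$.
Then $(\ref{rossi})$ holds for $I=\m$, for all Cohen--Macaulay $R$-modules of
codimension one, and for all minimal reductions, if and only if $R$ contains a
field.}

\medskip

\noindent{\bf Theorem~\ref{log}}
{\it There is an absolute constant $C$ with the following property. For every
prime $p$ there exist an unramified regular local ring $(R,\m)$ of mixed
characteristic $(0,p)$, a Cohen--Macaulay $R$-module $M$ of codimension one, and
a minimal reduction $J$ of $\m$ on $M$ such that
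\[
e_1(M)<r_J(M)\qquad\mbox{and}\qquad e_1(M)\leq C(\log p)^2 .
\]
Hence, for all large $p$, inequality $(\ref{rossi})$ fails for a module with
$s_0<p$.}

\medskip

Both theorems come from one construction, Theorem~\ref{main}. Its input is a
syzygy over $\FF_p$ that cannot be lifted modulo $p^2$. From it we build an
operator that acts modulo $p$ through a module of rank $n-1$, and yet needs $n$
iterations to generate its stable lattice. Over a field the Cayley--Hamilton
theorem would forbid this. We then spread each iteration over $N$ steps of an
$\m$-adic filtration. The reduction number becomes at least $nN$, while $e_1$
is at most $(n-1)N$ plus a constant.

We do not settle the case $M=R$, which remains open in mixed characteristic and
in small positive characteristic. Our examples show that a proof in mixed
characteristic, unlike the proof in \cite{K}, would have to use properties of
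$R$ that maximal Cohen--Macaulay $R$-modules do not share. We also point out
that the examples concern a specific minimal reduction. We make no claim about
the minimum of $r_J(M)$ over all $J$.

Section 2 contains the equicharacteristic result and a formula for $e_1$.
Section 3 gives the construction, and Section 4 supplies the syzygies to which
it is applied. For unexplained terminology we refer to \cite{BH} and \cite{Mat}.

\section{On Sally modules over a field, and on the first Hilbert coefficient}

The first result is Kumashiro's \cite[Proposition 3.2]{K}, written for modules.
We repeat his argument so that the role of the field is visible. The use of the
Cayley--Hamilton theorem to bound reduction numbers goes back to \cite{V2}.

\begin{Proposition}\label{field}
Let $(R,\m)$ be a Noetherian local ring containing a field. Let $M$ be a
Cohen--Macaulay $R$-module of dimension $d>0$, let $I\subset\m$ be an ideal with
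$\lambda(M/IM)<\infty$, and let $J$ be a minimal reduction of $I$ on $M$. Then
$z^{s_0}I^2M\subset JI^{s_0+1}M$ for every $z\in I$. In particular,
$(\ref{rossi})$ holds if $I=J+(z)$.
\end{Proposition}
\demo
We may assume that $R$ is complete, with coefficient field $k$. Write
$J=(x_1,\ldots,x_d)$. Then $M$ is a free module of rank $e_0$ over
$P=k[\![x_1,\ldots,x_d]\!]$. Let $\n$ be the maximal ideal of $P$ and set
$l=\lambda(M/IM)$. As $\n M\subset IM$, there is a basis $b_1,\ldots,b_{e_0}$
of $M$ with
\[
IM=\n b_1\oplus\cdots\oplus\n b_l\oplus Pb_{l+1}\oplus\cdots\oplus Pb_{e_0}.
\]
Let $C_j$ be the $k$-span of the elements $x^\mu b_i$, where $|\mu|\leq j$ if
$i\leq l$, and $|\mu|<j$ if $i>l$. Then $M=J^jIM\oplus C_j$ and
$x_iC_j\subset C_{j+1}$.

Let $\tau$ be a variable and set $S=\bigoplus_j(I^{j+1}M\cap C_j)\tau^j$. This
is a torsionfree graded module over the polynomial ring
$B=k[x_1\tau,\ldots,x_d\tau]$, and it is isomorphic to the Sally module. One has
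\[
S/B_+S\cong\bigoplus_{j\geq 1}I^{j+1}M/JI^jM,
\]
so $S$ is finitely generated. Moreover,
$\dim_kC_j=e_0\binom{j+d}{d}-(e_0-l)\binom{j+d-1}{d-1}$. Subtracting
$\lambda(M/I^{j+1}M)$, we see that $S$ has rank $s_0$.

Multiplication by $z\tau$, followed by projection onto $\bigoplus_j C_j\tau^j$,
is a $B$-linear endomorphism $\delta$ of $S$ of degree one. It induces
multiplication by $z$ on $S/B_+S$. Since $B$ is normal, the characteristic
polynomial of $\delta$ over the fraction field of $B$ has coefficients in $B$.
Since $S$ is torsionfree, this polynomial annihilates $\delta$. The homogeneous
component of degree $s_0$ of this identity gives $\delta^{s_0}S\subset B_+S$,
which proves the first assertion. If $I=J+(z)$, then
$I^{s_0+2}M=z^{s_0}I^2M+JI^{s_0+1}M$, and the second assertion follows. \QED

\medskip

We now fix the setting of our examples. Let $p$ be a prime, let
$x_1,\ldots,x_{d-1},z$ be variables, and put
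\[
P=\ZZ[x_1,\ldots,x_{d-1}]_{(p,x)},\qquad
R_0=\ZZ[x_1,\ldots,x_{d-1},z]_{(p,x,z)}.
\]
Denote their maximal ideals by $\n$ and $\m$, and set $J=\n R_0$. Writing
$X_i=x_i/p$, we put
\[
T=\ZZ[X_1,\ldots,X_{d-1}],\qquad T'=P[X_1,\ldots,X_{d-1}],\qquad V=T_{(p)}.
\]
Thus $T'$ is a chart of the blowup of $\n$, with $\n T'=pT'$, and $V$ is a
discrete valuation ring. The ring $T'$ is the localization of $T$ at
$\ZZ[x]\setminus(p,x)$. Each element of this set is congruent modulo $pT$ to a
nonzero constant.

\begin{Lemma}\label{eone}
Let $M\neq 0$ be a free $P$-module of finite rank, and let $z$ act on $M$ as a
nilpotent $P$-linear endomorphism. Set $t=z/p$. Then $M$ is a Cohen--Macaulay
$R_0$-module of dimension $d$, the ideal $J$ is a minimal reduction of $\m$ on
$M$, and the following hold
\begin{itemize}
\item[$(${\it a}$)$]
$e_1(M)=\lambda_V(V[t]M/VM)$;
\item[$(${\it b}$)$]
if $r_J(M)<r$, then $t^rM\subset\sum_{j<r}t^jT'M$.
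\end{itemize}
Here all modules are formed inside $M\otimes_P\mbox{\rm Frac}(P)$.
\end{Lemma}
\demo
Choose $k$ with $z^kM=0$. Then $M$ is a module over $P[z]/(z^k)=R_0/(z^k)$, and
$\m^rM=\sum_{j\leq r}\n^{r-j}z^jM$. The first assertions follow. Moreover,
\[
T'\m^rM=p^r\sum_{j\leq r}t^jT'M
\qquad\mbox{and}\qquad
T'J\m^{r-1}M=p^r\sum_{j<r}t^jT'M,
\]
which gives $(${\it b}$)$.

For $(${\it a}$)$, consider $H=\bigoplus_r\m^rM/\n^rM$. It is a finitely
generated graded module over the Rees algebra ${\cal P}=P[\n\tau]$, and it is
annihilated by $\n^k$. Since
$\lambda(M/\n^rM)=\mbox{\rm rank}_P(M)\binom{r+d-1}{d}$, we have
\[
\lambda(H_r)=e_1(M)\binom{r+d-2}{d-1}+\mbox{terms of lower degree}
\qquad(r\gg0).
\]
The ring ${\cal P}/\n{\cal P}$ is a polynomial ring in $d$ variables over
$\FF_p$. By the associativity formula, $e_1(M)$ is therefore the length of $H$
at the prime $\n{\cal P}$. This prime does not contain $p\tau$. After inverting
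$p\tau$, the ring ${\cal P}$ becomes $T'[(p\tau)^{\pm1}]$ and the prime becomes
$(p)$. Because $z\tau=t\cdot p\tau$, the module $H$ becomes
$(T'[t]M/T'M)[(p\tau)^{\pm1}]$. Its length at $(p)$ is
$\lambda_V(V[t]M/VM)$. \QED

\section{On the reduction numbers of a class of modules in mixed characteristic}

Throughout this section $p$ is a prime, $T=\ZZ[X_1,\ldots,X_c]$, and $B=T/pT$.
We use the same symbol for an element of $T$ and its image in $B$. Consider an
identity
\begin{equation}\label{relation}
\alpha_1v_1+\cdots+\alpha_nv_n=pg
\end{equation}
in $T$. We call it {\it obstructed} if
\[
g\not\in(\alpha_1,\ldots,\alpha_n,v_1,\ldots,v_n)B .
\]
Equivalently, the left side of (\ref{relation}) cannot be made divisible by
$p^2$ by changing the $\alpha_i$ and the $v_i$ by multiples of $p$. An
obstructed relation is called {\it admissible} if, in addition, the following
hold in $B$
\begin{itemize}
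\item[$(${\it i}$)$]
the $\alpha_i$ are nonzero and pairwise coprime, and the ideal
$\fa=(\alpha_1,\ldots,\alpha_n)B$ has height at least $3$;
\item[$(${\it ii}$)$]
for $1<i<n$, the element $\alpha_i$ is coprime to $\sum_{j<i}\alpha_jv_j$.
\end{itemize}
We will see in Lemma~\ref{normalize} that these two conditions can be arranged
by adding variables.

Fix an admissible relation. Regard $\alpha=(\alpha_1,\ldots,\alpha_n)$ as a
linear form on the free module $T^n$ with basis $\ep_1,\ldots,\ep_n$, and put
$v=\sum v_i\ep_i$. Consider the Koszul syzygies
\[
\kappa_i=\alpha_{i+1}\ep_i-\alpha_i\ep_{i+1}\qquad(1\leq i\leq n-1),
\]
and define an endomorphism $A$ of $T^n$ by
\[
A\ep_i=\kappa_{i+1}\quad(1\leq i\leq n-2),\qquad A\ep_{n-1}=A\ep_n=0 .
\]
The matrix of $A$ is strictly triangular, and $\alpha A=0$. Hence $A$ induces a
nilpotent endomorphism of
\[
E=\ker(\alpha\colon B^n\longrightarrow B).
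\]
The $B$-module $E$ is torsionfree of rank $n-1$, so $A^{n-1}E=0$. It contains
$v$ and the $\kappa_i$.

\begin{Lemma}\label{generation}
Let $\q$ be a prime ideal of $B$ of height at most one. Then $E_\q$ is generated
as a $B_\q[A]$-module by $\kappa_1$ and $v$. If $\q=0$, it is generated by
$\kappa_1$ alone.
\end{Lemma}
\demo
Let $k$ be the residue field of $B_\q$. By $(${\it i}$)$, at most one of the
$\alpha_i$ lies in $\q$. Hence $\alpha$ is surjective at $\q$, and
$\overline E=E\otimes_Bk$ is the kernel of $\alpha$ on $k^n$. One of
$\ep_{n-1},\ep_n$ lies outside this hyperplane, and both are killed by $A$. Thus
\[
A\overline E=Ak^n=k\kappa_2+\cdots+k\kappa_{n-1}.
\]
Since $A$ is nilpotent, Nakayama's lemma reduces us to showing that
$\kappa_1,\ldots,\kappa_{n-1},v$ span $\overline E$, and that $v$ is not needed
when $\q=0$.

Suppose that none of $\alpha_2,\ldots,\alpha_{n-1}$ lies in $\q$. Among the
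maximal minors of the matrix with columns $\kappa_1,\ldots,\kappa_{n-1}$ are
$\alpha_2\cdots\alpha_n$ and $\pm\alpha_1\cdots\alpha_{n-1}$. One of these is
nonzero in $k$, so the $\kappa_j$ form a basis of $\overline E$. This covers the
case $\q=0$.

Suppose now that $\alpha_i\in\q$ with $1<i<n$. The vectors
$\kappa_1,\ldots,\kappa_{i-2}$ are independent and involve only
$\ep_1,\ldots,\ep_{i-1}$. The vector $\kappa_i$ is a nonzero multiple of
$\ep_i$. The vectors $\kappa_{i+1},\ldots,\kappa_{n-1}$ are independent and
involve only $\ep_{i+1},\ldots,\ep_n$. These $n-2$ vectors span a hyperplane of
$\overline E$ on which the linear form $y\mapsto\sum_{j<i}\alpha_jy_j$ vanishes.
By $(${\it ii}$)$, this form does not vanish at $v$. \QED

\medskip

Let $F=T\ep_0\oplus T^n$. Define an endomorphism $\xi$ of $F$ by
\[
\xi\ep_0=v,\qquad \xi y=\alpha(y)\kappa_1+pAy\quad(y\in T^n),
\]
and let $\gamma=\xi/p$, an endomorphism of $F[1/p]$. The next proposition is the
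only place where the obstruction is used.

\begin{Proposition}\label{operator}
Set $L=\sum_{j\geq0}\gamma^jF$. Then the following hold
\begin{itemize}
\item[$(${\it a}$)$]
$\gamma$ is nilpotent;
\item[$(${\it b}$)$]
$pL\subset F$, and the $B$-module $L/F$ has rank at most $n-1$;
\item[$(${\it c}$)$]
$\gamma^n\ep_0\not\in\sum_{j<n}\gamma^jF$.
\end{itemize}
\end{Proposition}
\demo
The map $\gamma$ sends $T^n[1/p]$ into the kernel of $\alpha$, and it agrees
with $A$ on this kernel. Also $\alpha(v)=pg$. Therefore, for $j\geq1$ and
$y\in T^n$,
\begin{equation}\label{powers}
\begin{aligned}
p\gamma^jy&=\alpha(y)A^{j-1}\kappa_1+pA^jy,\\
p\gamma\ep_0&=v,\\
p\gamma^{j+1}\ep_0&=gA^{j-1}\kappa_1+A^jv .
\end{aligned}
\end{equation}
This proves $(${\it a}$)$. The right sides lie in $T^n$ and reduce modulo $p$ to
elements of $E$. Hence multiplication by $p$ embeds $L/F$ in $E$, which proves
$(${\it b}$)$.

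$(${\it c}$)$
Suppose that $\gamma^n\ep_0\in\sum_{j<n}\gamma^jF$. Multiply by $p$ and reduce
modulo $p$. By (\ref{powers}), and since $A^{n-1}E=0$, we obtain in $E$
\[
gA^{n-2}\kappa_1\ \in\ Bv+\sum_{j=1}^{n-2}B\,(gA^{j-1}\kappa_1+A^jv)
+\sum_{j=0}^{n-2}\fa\,A^j\kappa_1 .
\]
Collecting the terms that involve $v$, we find a polynomial $q$ with
coefficients in $B$, an element $h\in\fa$, and elements $b_j\in B$ such that
\begin{equation}\label{key}
q(A)v=(g+h)A^{n-2}\kappa_1+\sum_{j<n-2}b_jA^j\kappa_1 .
\end{equation}

Let $K$ be the fraction field of $B$. By Lemma~\ref{generation}, the vectors
$\kappa_1,A\kappa_1,\ldots,A^{n-2}\kappa_1$ form a basis of $E\otimes_BK$. Their
$B$-span is $B[A]\kappa_1$. For $y\in E\otimes_BK$, let $\nu(y)\in K$ be the
coefficient of $A^{n-2}\kappa_1$ in the expansion of $q(A)y$ in this basis. Then
$\nu$ is $K$-linear and $\nu(v)=g+h$.

By (\ref{key}), the operator $q(A)$ maps $B[A]\kappa_1+B[A]v$ into
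$B[A]\kappa_1$. So $\nu$ takes values in $B$ on $B[A]\kappa_1+B[A]v$. By
Lemma~\ref{generation} it follows that $\nu(E)\subset B_\q$ for every prime $\q$
of height one. As $B$ is normal, $\nu(E)\subset B$.

Finally, $B^n/E\cong\fa$, and
$\mbox{\rm Ext}^1_B(\fa,B)\cong\mbox{\rm Ext}^2_B(B/\fa,B)=0$ because $\fa$ has
height at least $3$. Thus $\nu$ extends to a linear form on $B^n$. This gives
$g+h=\nu(v)\in(v_1,\ldots,v_n)B$, contrary to the assumption that
(\ref{relation}) is obstructed. \QED

\medskip

The entries of $\xi$ have degree larger than one, so $\gamma$ cannot itself play
the part of $t$ in Lemma~\ref{eone}. We remedy this by the standard device of
factoring a polynomial matrix into linear ones. Its contribution to $e_1$ is
bounded, and it becomes negligible once many identity factors are inserted.

\begin{Theorem}\label{main}
Let $(\ref{relation})$ be an admissible relation in $\ZZ[X_1,\ldots,X_c]$, and
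let $D$ be an integer with $D\geq2\deg\alpha_i$ and $D\geq\deg v_i$ for all $i$.
Let $(R,\m)$ be a regular local ring of dimension $d+1\geq c+2$ with
$p\in\m\setminus\m^2$. Then for every $N>D$ there exist a Cohen--Macaulay
$R$-module $M$ of dimension $d$ and a minimal reduction $J$ of $\m$ on $M$ such
that
\begin{itemize}
\item[$(${\it a}$)$]
$r_J(M)\geq nN$;
\item[$(${\it b}$)$]
$e_1(M)\leq(n-1)N+(n+1)D$.
\end{itemize}
\end{Theorem}
\demo
A regular system of parameters $p,x_1,\ldots,x_{d-1},z$ of $R$ defines a local
map $R_0\rightarrow R$, where $R_0$ is as in Section 2. Its closed fiber is a
field, and it is flat by \cite[Theorem 23.1]{Mat}. Base change along this map
preserves lengths, dimension, depth, and reduction numbers. So we may assume
$R=R_0$. Adding unused variables does not affect admissibility, so we may also
assume $c=d-1$. We use the notation $P,J,T,T',V$ of Section 2.

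The entries of $\xi$ have degree at most $D$. Any matrix over $T$ with entries of
degree at most $D$ is a product of $D$ rectangular matrices with entries of
degree at most one. Indeed, write it as $\xi_0+\sum X_i\xi_i$, where the $\xi_i$
have entries of degree at most $D-1$. This is the product of the block row
$(1,X_1,\ldots,X_c)$ and the block column with blocks $\xi_0,\ldots,\xi_c$, and
one concludes by induction.

We can therefore choose free $T$-modules $F_0,\ldots,F_N$, with fixed bases, and
maps $t_i\colon F_i[1/p]\rightarrow F_{i+1}[1/p]$ for $0\leq i<N$, as follows
\begin{itemize}
\item
$F_0=F_1=F$ and $t_0=p^{-1}\,\mbox{\rm id}$;
\item
$F_{D+1}=F$, the matrices of $t_1,\ldots,t_D$ have entries in $T$ of degree at
most one, and $t_D\cdots t_1=\xi$;
\item
$F_{i+1}=F$ and $t_i=\mbox{\rm id}$ for $D<i<N$.
\end{itemize}
Identify $F_N$ with $F_0$. Let $t$ be the endomorphism of
$\bigoplus_{i=0}^{N-1}F_i[1/p]$ that equals $t_i$ on the $i$-th summand. Then
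$t^N$ restricts to $\gamma$ on $F_0[1/p]$, so $t$ is nilpotent. Since
$pX_i=x_i$, the matrix of $pt$ has entries in $P$. Let $M$ be the free
$P$-module on the union of the bases of $F_0,\ldots,F_{N-1}$, and let $z$ act on
it as $pt$. Lemma~\ref{eone} applies to $M$.

The module $t^jF_i$ lies in the summand with index $i+j$ modulo $N$. Those that
lie in the summand with index $0$ are, for $k\geq0$ and $0<i<N$,
\begin{equation}\label{paths}
t^{kN}F_0=\gamma^kF
\qquad\mbox{and}\qquad
t^{kN+N-i}F_i=\gamma^kt_{N-1}\cdots t_iF_i\subset\gamma^kF .
\end{equation}
The inclusion holds because $t_1,\ldots,t_{N-1}$ have entries in $T$.

$(${\it a}$)$
Suppose that $r_J(M)<nN$. Apply Lemma~\ref{eone}$(${\it b}$)$ to
$\ep_0\in F_0$, and project to the summand with index $0$. By (\ref{paths}) we
get
\[
\gamma^n\ep_0\in\sum_{k<n}\gamma^kT'F .
\]
Hence $\sigma\gamma^n\ep_0\in\sum_{k<n}\gamma^kF$ for some $\sigma\in T$ that is
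congruent to a nonzero constant modulo $p$. Since $pL\subset F$, it follows that
$\gamma^n\ep_0\in\sum_{k<n}\gamma^kF$. This contradicts
Proposition~\ref{operator}$(${\it c}$)$.

$(${\it b}$)$
The module $V[t]M$ is the direct sum of submodules $L_i\subset VF_i[1/p]$, for
$0\leq i<N$. Writing $L_N=L_0$, we have
\[
L_{i+1}=VF_{i+1}+t_iL_i\qquad(0\leq i<N).
\]
Set $\ell_i=\lambda_V(L_i/VF_i)$. By (\ref{paths}) we have $L_0=VL$, so
$\ell_0\leq n-1$ by Proposition~\ref{operator}$(${\it b}$)$. Next,
$L_1=p^{-1}L_0$ and $F$ has rank $n+1$, so $\ell_1=\ell_0+n+1\leq2n$. For
$1\leq i<N$ the map $t_i$ induces a surjection
$L_i/VF_i\rightarrow L_{i+1}/VF_{i+1}$, which is an isomorphism if $i>D$. Hence
$\ell_i\leq2n$ for $1\leq i\leq D$, and $\ell_{D+1}=\cdots=\ell_N=\ell_0$. By
Lemma~\ref{eone}$(${\it a}$)$,
\[
e_1(M)=\sum_{i=1}^N\ell_i\leq2nD+(n-1)(N-D)=(n-1)N+(n+1)D,
\]
as asserted. \QED

\medskip

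We close the section by showing that obstructedness is the only essential
hypothesis.

\begin{Lemma}\label{normalize}
Suppose that $(\ref{relation})$ is obstructed, that no $\alpha_i$ is divisible by
$p$, and that all $\alpha_i$ and $v_i$ have degree at most $\delta$, where
$\delta\geq2$. Then, after adjoining variables to $T$, there is an admissible
relation $\sum\alpha_i'v_i'=pg$ with $n+3$ terms, with $\deg\alpha_i'\leq\delta$
and $\deg v_i'\leq\delta+1$.
\end{Lemma}
\demo
Adjoin variables $W_0,W_1,W_2,Z_0,\ldots,Z_n$ and set
\begin{align*}
\alpha'&=(W_0,\ \alpha_1+Z_1W_0,\ \ldots,\ \alpha_n+Z_nW_0,\ W_1,\ W_2),\\
v'&=\Big(Z_0W_2-\sum_{i=1}^nZ_iv_i,\ v_1,\ \ldots,\ v_n,\ 0,\ -Z_0W_0\Big).
\end{align*}
Then $\sum\alpha_i'v_i'=pg$. Setting the new variables equal to zero shows that
this relation is obstructed.

Modulo $p$, the polynomial $\alpha_i+Z_iW_0$ is linear in $Z_i$ with coprime
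coefficients, so it is irreducible. The entries of $\alpha'$ are thus pairwise
nonassociate irreducible polynomials, and three of them are variables. This
gives $(${\it i}$)$. Each partial sum in $(${\it ii}$)$ equals $Z_0W_0W_2$ plus a
polynomial free of $Z_0$. An entry of $\alpha'$ that divides such a sum must
divide $W_0W_2$, so it is the first or the last entry. This gives
$(${\it ii}$)$. \QED

\begin{Remark}
{\rm Obstructed relations have no analogue over a field. If
$\sum\alpha_iv_i=\pi g$ in $k[\pi,X_1,\ldots,X_c]$, then differentiation with
respect to $\pi$ shows that $g$ lies in the ideal generated by $\pi$, the
$\alpha_i$, and the $v_i$. This is why Theorem~\ref{main} is compatible with
Proposition~\ref{field}.}
\end{Remark}

\section{Two families of examples}

It remains to produce obstructed relations. The first family has a fixed number
of terms and of variables. The second has fixed degree.

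\subsection{Relations arising from the Frobenius map}

The relation used here is well known. For $p=2$ it underlies M. Hochster's
counterexample \cite{Ho} to Grothendieck's lifting problem. For arbitrary $p$,
and for the connection with divided powers, see \cite{Z,L}.

\begin{Theorem}\label{seven}
Let $p$ be a prime and let $(R,\m)$ be a regular local ring of dimension
$d+1\geq 8$ with $p\in\m\setminus\m^2$. For every $N>2p$ there exist a
Cohen--Macaulay $R$-module $M$ of dimension $d$ and a minimal reduction $J$ of
$\m$ on $M$ such that
\[
r_J(M)\geq 4N \qquad\mbox{and}\qquad e_1(M)\leq 3N+10p .
\]
In particular, $r_J(M)-e_1(M)$ is unbounded.
\end{Theorem}
\demo
In $T=\ZZ[X_1,X_2,X_3,Y_1,Y_2,Y_3]$ set $u_i=X_iY_i$ and $f=u_1+u_2+u_3$. Take
\[
\alpha=(f,\ X_1^p,\ X_2^p,\ X_3^p),\qquad
v=(f^{p-1},\ -Y_1^p,\ -Y_2^p,\ -Y_3^p).
\]
Then $\sum\alpha_iv_i=pg$, where $g=(f^p-u_1^p-u_2^p-u_3^p)/p\in T$. Condition
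$(${\it i}$)$ is clear. Modulo $p$, the two partial sums in $(${\it ii}$)$ are
$f^p$ and $(u_2+u_3)^p$. They are coprime to $X_1^p$ and $X_2^p$, respectively.

To see that the relation is obstructed, grade $B$ by $\ZZ^3$, letting
$\deg X_i=-\deg Y_i$ be the $i$-th unit vector. The part of degree zero of $B$ is
$\FF_p[u_1,u_2,u_3]$. The part of degree zero of the ideal generated by the
$\alpha_i$ and the $v_i$ is $(f,u_1^p,u_2^p,u_3^p)$. The substitution
$u_3=-u_1-u_2$ sends this ideal to $(u_1^p,u_2^p)$. It sends $g$ to a polynomial
in which $u_1^{p-1}u_2$ has coefficient $\pm1$. Hence $g$ is not in the ideal.

Now apply Theorem~\ref{main} with $c=6$, $n=4$, and $D=2p$. \QED

\medskip

Recall that a regular local ring $(R,\m)$ is {\it unramified} if it contains a
field, or if its residue characteristic is a prime $p\not\in\m^2$.

\begin{Corollary}\label{dichotomy}
Let $(R,\m)$ be an unramified regular local ring of dimension at least $8$.
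Then $(\ref{rossi})$ holds for $I=\m$, for all Cohen--Macaulay $R$-modules of
codimension one, and for all minimal reductions, if and only if $R$ contains a
field.
\end{Corollary}
\demo
If $R$ contains no field, use Theorem~\ref{seven} with $N>10p$. Conversely, let
$M$ be Cohen--Macaulay of dimension $d=\dim R-1$, and let $J$ be a minimal
reduction of $\m$ on $M$. The images in $\m/\m^2$ of the $d$ generators of $J$
form a system of parameters for $\mbox{\rm gr}_\m(M)$, so they are linearly
independent. Hence $\m=J+(z)$ for some $z$. If $R$ contains a field,
Proposition~\ref{field} applies. \QED

\subsection{Relations arising from point and line configurations}

To obtain examples in which $s_0$ is smaller than $p$, we need a relation with
few terms and of small degree. We encode the equation $p=0$ by incidences in the
plane, following the classical method of von Staudt. For other uses of incidence
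configurations as obstructions to lifting, see \cite{Vak,AZ}.

By the binary expansion of $p$, there are integers $1=a_0<a_1<\cdots<a_k=p$, with
$k\leq2\log_2p$, such that each $a_i$ with $i\geq1$ is a sum $a_i'+a_i''$ of two
earlier terms. Let $\Sigma\subset\FF_p$ be the set of their residues. It contains
$0$ and $1$. We call {\it points} the following vectors in $\FF_p^3$:
\[
(1,0,0),\quad(0,1,0),\quad(1,-1,0),\quad(a,0,1),\quad(0,a,1),\quad(a_i',a_i'',1),
\]
where $a\in\Sigma$ and $1\leq i\leq k$. We call {\it lines} the following vectors
in the dual space:
\[
(0,0,1),\quad(1,0,-a),\quad(0,1,-a),\quad(1,1,-a)\qquad(a\in\Sigma).
\]
A point $y$ and a line $\eta$ are {\it incident} if $\langle y,\eta\rangle=0$. A
point with last coordinate $1$ is incident with at most three lines. So the
numbers of points, lines, and incidences are all $O(\log p)$.

\begin{Lemma}\label{staudt}
The points and lines cannot be lifted to vectors over $\ZZ/p^2$ in such a way
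that all incidences are preserved.
\end{Lemma}
\demo
Suppose that such lifts exist. We may multiply each of them by a unit congruent
to $1$ modulo $p$. Take the lifts of the points $(1,0,0)$, $(0,1,0)$, $(0,0,1)$
as a basis. The lift of the line $(0,0,1)$ vanishes on the first two basis
vectors, so the lift of the point $(1,-1,0)$ lies in their span. After rescaling
these two basis vectors, it is $(1,-1,0)$.

The lifts of the other lines now have the form
\[
(1,0,-\varphi(a)),\qquad(0,1,-\psi(a)),\qquad(1,1,-\chi(a)),
\]
where $\varphi(a),\psi(a),\chi(a)\in\ZZ/p^2$ reduce to $a$. Each of our points of
the form $(a,b,1)$ has $a,b,a+b\in\Sigma$, and its three incidences give
$\varphi(a)+\psi(b)=\chi(a+b)$. By the choice of the third basis vector,
$\varphi(0)=\psi(0)=0$. The points $(a,0,1)$ and $(0,a,1)$ then give
$\varphi=\chi=\psi$. The points $(a_i',a_i'',1)$ give, by induction,
$\varphi(a_i)=a_i\varphi(1)$. For $i=k$ this reads $0=p\varphi(1)=p$ in
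$\ZZ/p^2$, which is absurd. \QED

\begin{Theorem}\label{log}
There is an absolute constant $C$ with the following property. For every
prime $p$ there exist an unramified regular local ring $(R,\m)$ of mixed
characteristic $(0,p)$, a Cohen--Macaulay $R$-module $M$ of codimension one, and
a minimal reduction $J$ of $\m$ on $M$ such that
\[
e_1(M)<r_J(M)\qquad\mbox{and}\qquad e_1(M)\leq C(\log p)^2 .
\]
Hence, for all large $p$, inequality $(\ref{rossi})$ fails for a module with
$s_0<p$.
\end{Theorem}
\demo
Choose integer vectors $y_i$ and $\eta_j$ lifting the points and the lines. Let
${\cal I}$ be the set of incident pairs $(i,j)$, and write
$\langle y_i,\eta_j\rangle=pc_{ij}$ for $(i,j)\in{\cal I}$. By
Lemma~\ref{staudt}, the linear system
\[
c_{ij}+\langle y_i',\eta_j\rangle+\langle y_i,\eta_j'\rangle=0
\qquad((i,j)\in{\cal I})
\]
in the unknown vectors $y_i',\eta_j'$ has no solution over $\FF_p$. Hence there
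is an integer matrix $(\omega_{ij})$, supported on ${\cal I}$, such that modulo
$p$
\[
\sum_j\omega_{ij}\eta_j\equiv0\ \mbox{ for all } i,\qquad
\sum_i\omega_{ij}y_i\equiv0\ \mbox{ for all } j,\qquad
\sum_{\cal I}\omega_{ij}c_{ij}\not\equiv0 .
\]
Let $h$ be the rank of this matrix modulo $p$. Choose integers with
$\omega_{ij}\equiv\sum_{s=1}^hb_{si}b'_{sj}$. Modulo $p$, the vectors
$(b_{si})_i$ form a basis of the column space and the vectors $(b'_{sj})_j$ form
a basis of the row space. Therefore
\begin{equation}\label{dependencies}
\sum_ib_{si}y_i\equiv0
\qquad\mbox{and}\qquad
\sum_jb'_{sj}\eta_j\equiv0\pmod p .
\end{equation}

Introduce variables $X_i,Y_i$ for each point and $X_j',Y_j'$ for each line. Set
\[
u_i=X_iY_i,\qquad u_j'=X_j'Y_j',\qquad
f_s=\sum_ib_{si}u_i,\qquad f_s'=\sum_jb'_{sj}u_j' .
\]
Then
\begin{equation}\label{config}
\sum_{(i,j)\in{\cal I}}(X_iX_j')(\omega_{ij}Y_iY_j')+\sum_{s=1}^hf_s\,(-f_s')=pg,
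\end{equation}
where $g$ is an integer combination of the monomials $u_iu_j'$. We claim that
this relation is obstructed.

Let $\Phi$ be the linear form on the span of these monomials defined by
$\Phi(u_iu_j')=\langle y_i,\eta_j\rangle$. By (\ref{dependencies}), each
$\Phi(f_sf_s')$ is divisible by $p^2$. Applying $\Phi$ to (\ref{config}), we get
\[
\Phi(g)\equiv\sum_{\cal I}\omega_{ij}c_{ij}\not\equiv0\pmod p .
\]
On the other hand, grade the polynomial ring over $\FF_p$ so that the degrees
$\deg X_i=-\deg Y_i$ and $\deg X_j'=-\deg Y_j'$ are linearly independent. Refine
this grading by the total degree in the unprimed variables and by the total
degree in the primed variables. All factors in (\ref{config}) are homogeneous.
The graded component containing $g$ is spanned by the $u_iu_j'$. In this
component, the ideal generated by the factors is spanned by the $u_iu_j'$ with
$(i,j)\in{\cal I}$, the $f_su_j'$, and the $u_if_s'$. The form $\Phi$ vanishes
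modulo $p$ on all of these, by incidence and by (\ref{dependencies}). This proves
the claim.

Relation (\ref{config}) has $O(\log p)$ terms. Its factors have degree at most
two, and the first factor of each term is nonzero modulo $p$. By
Lemma~\ref{normalize} we obtain an admissible relation with $n=O(\log p)$ terms,
for which we may take $D=4$. Apply Theorem~\ref{main} with $N=4(n+1)+1$. We get
\[
e_1(M)\leq(n-1)N+4(n+1)=nN-1<r_J(M),
\]
and $nN=O((\log p)^2)$. The last assertion follows from $s_0\leq e_1(M)$. \QED

\begin{Remark}
{\rm Each module $M$ constructed above is annihilated by a power of $z$. If $z^k$
is the least such power, then $M$ is a maximal Cohen--Macaulay module over the
hypersurface $R/(z^k)$, and $k>r_J(M)$. The first Hilbert coefficient of this
hypersurface is $\binom k2$. For this reason, the idealization of $M$ over
$R/(z^k)$ does not turn our examples into counterexamples with $M=R$.}
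\end{Remark}

\begin{Question}
{\rm Three problems in mixed characteristic are left open:
$(${\it a}$)$ Does (\ref{rossi}) hold when $M=R$?
$(${\it b}$)$ Does it hold for Cohen--Macaulay modules of dimension $3\leq d\leq6$?
$(${\it c}$)$ Is there a constant $C$ such that $r_J(I,M)\leq C(s_0+1)$ for all
Cohen--Macaulay modules $M$? By Theorem~\ref{seven}, such a constant is at least
$4/3$.}
\end{Question}

\end{document}
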